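\documentclass[prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,bm}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\aem}{\alpha_{\rm em}}
\allowdisplaybreaks

\begin{document}

\title{Sum Rule for the Compton Subtraction Function at All Photon Virtualities\\ and the Proton--Neutron Mass Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cottingham formula for the electromagnetic proton--neutron mass difference requires the Compton subtraction function $\bar S(-Q^2)$ at every spacelike photon virtuality. Unless Reggeon dominance is assumed, dispersion theory has so far fixed only $\bar S(0)$, and the dependence on $Q^2$ has been interpolated. We derive a sum rule that fixes $\bar S(-Q^2)$ for all $Q^2$ without Reggeon dominance. It joins a dispersion relation on the backward hyperbola to one on the tangent line $t=-4Q^2$, and rests on Mandelstam analyticity and two mild growth conditions. Its input consists of the Pauli form factor, electroproduction amplitudes in their physical region, and the $t$-channel amplitudes $\gamma^*\gamma^*\to\text{mesons}\to N\bar N$. At $Q^2=0$ it reduces to the recent isovector polarizability sum rule of Cao, Dai and Guo. The Cottingham formula then contains no undetermined function, and the residue of a possible $J=0$ fixed pole becomes calculable. The result is analytic; we do not evaluate the integrals with data.
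\end{abstract}

\maketitle

\section{Introduction}

The polarizabilities $\alpha_{E1}$ and $\beta_{M1}$ describe how a nucleon responds to two soft real photons. For virtual photons the response is encoded in the forward doubly-virtual Compton amplitude. Inclusive electron scattering determines its spin average up to one function of the virtuality, the subtraction function $\bar S(-Q^2)$. The polarizabilities fix the value of this function at the origin.

The whole function is needed for the electromagnetic part $\delta m_{\rm QED}$ of the proton--neutron mass difference~\cite{Cottingham,Harari}, and for the Lamb shift in muonic hydrogen~\cite{HP}. Sum rules for it exist if the forward amplitude has no fixed pole at $J=0$, as under the hypothesis of Reggeon dominance~\cite{EH,GHLR,GLR}, or if the longitudinal amplitude needs no subtraction~\cite{Bilo}. Other dispersive analyses interpolate between low and high $Q^2$~\cite{WCM,Erben}. A lattice calculation is available for $Q^2\le2~\mathrm{GeV}^2$~\cite{Fu}.

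Cao, Dai and Guo~\cite{CDG1,CDG2} recently dispensed with Reggeon dominance at the real-photon point. From the backward sum rule of Bernab\'eu, Ericson, Ferro Fontan and Tarrach (BEFT)~\cite{BEF,BT} they found, for $p-n$,
\begin{equation}\label{eq:CDG}
\bar S(0)=-0.56(28)~\mathrm{GeV}^{-2}.
\end{equation}
Their value $\delta m_{\rm QED}=0.75^{+0.02}_{-0.04}$~MeV additionally uses a tripole ansatz for $Q^2>0$. The mass integral has the measure $Q^2\md Q^2$, which vanishes at the one point covered by their sum rule.

Here we extend the sum rule to every $Q^2>0$, with the convergence of the real-photon relation and without any subtraction constant. Several ingredients have precedents. Ball and Zachariasen~\cite{BZ} wrote the mass difference in terms of $N\bar N\to\gamma\gamma$ partial waves at $t=0$ and estimated it with a Regge model. Gorchtein~\cite{Gorchtein} used subtracted dispersion relations in $t$ to connect the forward amplitude with low-energy constants at $t=-2Q^2$. Hyperbolic dispersion relations~\cite{HL,HS} have been applied to $\gamma^*\gamma^*\to\pi\pi$~\cite{CHPS,HoSt}, and $t$-channel unitarity to Compton scattering with one virtual photon~\cite{DPRV}. The subtraction point $\nu=iQ$ was proposed by Hagelstein and Pascalutsa~\cite{HP}. To our knowledge, the two-path construction below and the resulting sum rule are new.

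\section{Subtraction-function sum rule for the nucleon}

We use the conventions of Ref.~\cite{GLR}. With $m$ the nucleon mass, $\nu=p\cdot q/m$ and $q^2=-Q^2$, the spin-averaged forward amplitude is
\begin{align}
T^{\mu\nu}&=\frac i2\int\md^4x\,e^{iq\cdot x}\langle p|Tj^\mu(x)j^\nu(0)|p\rangle\nonumber\\
&=(q^\mu q^\nu-g^{\mu\nu}q^2)\,T_1\nonumber\\
&\quad+\Big[\frac\nu m(p^\mu q^\nu+p^\nu q^\mu)-g^{\mu\nu}\nu^2-\frac{q^2}{m^2}p^\mu p^\nu\Big]T_2 .
\end{align}
At fixed $Q^2$, $T_2$ obeys an unsubtracted and $T_1$ a once-subtracted dispersion relation. The function $\bar S$ is the value of $T_1+T_2/2$ at $\nu=iQ/2$ after the nucleon poles are removed.

Now consider $\gamma^*(q)N(p)\to\gamma^*(q')N(p')$ with $q^2=q'^2=-Q^2$. Let $P=(p+p')/2$, $K=(q+q')/2$ and $\Delta=q-q'$. We write the amplitude as $\bar u(p')\Gamma^{\mu\nu}u(p)$, with $\mu$ the index of the outgoing photon, and extend the spin average to $t=\Delta^2\ne0$ by
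\begin{equation}\label{eq:proj}
T^{\mu\nu}=\frac{m}{4P^2}\operatorname{Tr}\big[(\slashed p'+m)\Gamma^{\mu\nu}(\slashed p+m)\big].
\end{equation}
In the center-of-mass (c.m.) frame, with $s=W^2=m^2+2m\nu-Q^2$, the photon energy, nucleon energy and momentum are
\begin{equation}
\omega=\frac{m\nu-Q^2}{W},\quad E=W-\omega,\quad k=\frac mW\sqrt{\nu^2+Q^2}.
\end{equation}

Backward scattering lies on the hyperbola $su=s_0^2$, where $s_0=m^2+Q^2$ and $t=-4k^2$. This curve reaches $t=0$ at $\nu=\pm iQ$, so it connects the forward amplitude with measurable absorptive parts. On it, with the photons along the $z$ axis, we define
\begin{equation}
H(t)=T^{00}+T^{xx}+T^{zz}.
\end{equation}
For real photons, the BEFT relation uses a zero of the non-Born amplitude at $\omega=0$. For $Q^2>0$ the point $\omega=0$ moves to $s=u=s_0$, $t=-4Q^2$, and $H$ does not vanish there. A subtraction at this point thus seems to introduce a new unknown function.

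However, the line $t=-4Q^2$ touches the hyperbola at exactly this point, and it lies in the physical angular range for every $s>0$. At the point of contact $H$ equals
\begin{equation}
B=P^2\times\big(\text{coefficient of }P^\mu P^\nu\text{ in }T^{\mu\nu}\big),
\end{equation}
where $T^{\mu\nu}$ is decomposed into $g^{\mu\nu}$ and products of $P$, $K$ and $\Delta$. The amplitude $B$ carries two units of $t$-channel helicity, like $T_2$, and needs no subtraction along the line. It therefore supplies the missing function.

The derivation uses two assumptions at fixed $Q^2$.

(A) Along both paths the only dynamical singularities are the nucleon poles and the $s$-, $u$- and $t$-channel unitarity cuts, as in the Mandelstam representation.

(B) $H(t)/t\to0$ as $|t|\to\infty$ on the hyperbola, and $B\to0$ as $|s|\to\infty$ on the line.

These are the assumptions behind the BEFT and Baldin~\cite{Baldin} sum rules, carried over to spacelike photons. Regge theory gives $H\sim s^{\alpha_\Delta(0)-1/2}$ with $\alpha_\Delta(0)\simeq0$~\cite{CDG2}, and $B\sim s^{\alpha(t)-2}$ with $\alpha(t)\lesssim1$. Hence (B) holds with a margin of about one power of $s$ or more. It also allows a $J=0$ fixed pole in forward scattering.

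Under (A) and (B), for each nucleon and every $Q^2>0$ (see End Matter for the derivation),
\begin{equation}\label{eq:SR}
\boxed{\;\bar S(-Q^2)=-\frac{F_P^2(Q^2)}{4m^2}+\bar S^s(Q^2)+\bar S^t(Q^2)\;}
\end{equation}
where $F_P$ is the Pauli form factor and
\begin{align}
\bar S^s&=\int_{\nu_{\rm th}}^\infty\frac{\md\nu}{\nu^2+Q^2}
\left[\frac{D-G}{\omega}+\frac{2\nu\,(F_S-2F_1)}{4\nu^2+Q^2}\right],\label{eq:Ss}\\
\bar S^t&=-\frac2\pi\int_{t_{\rm th}}^\infty\md t\,\frac{\Abs_tH(t)}{t\,(t+4Q^2)} .\label{eq:St}
\end{align}
Here $\nu_{\rm th}$ is the pion-production threshold and $\Abs$ denotes an absorptive part. The functions $F_1$ and $F_S=(1+Q^2/\nu^2)\,\nu mF_2/Q^2-F_1$ are the transverse and longitudinal inclusive structure functions. The first term of Eq.~\eqref{eq:SR} is the familiar difference between Born and pole terms~\cite{GHLR,WCM}, which here emerges from the nucleon pole.

The functions $D$ and $G$ are bilinear in electroproduction amplitudes. Let $n$ label a hadronic multiplet of spin $J$ and parity $\Pi$ at rest, and set $\eta=\Pi(-1)^{J-1/2}$. Let $|\pm\rangle$ be a nucleon with momentum $-k\hat z$ and spin $\pm\frac12$ along $z$. With $j_\pm=\mp(j^x\pm ij^y)/\sqrt2$, define
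\begin{align}
A_3&=\tfrac1{\sqrt2}\langle n,\tfrac32|j_+|+\rangle,\qquad
A_1=\tfrac1{\sqrt2}\langle n,\tfrac12|j_+|-\rangle,\nonumber\\
A_L&=(Q/k)\,\langle n,\tfrac12|j^0|+\rangle .
\end{align}
Up to normalization, these are the usual helicity amplitudes $A_{3/2}$, $A_{1/2}$ and $S_{1/2}$. We write $\sum'=\frac1{4\pi}\sum_n(2\pi)^4\delta^4(p+q-p_n)$, so that $F_1=\sum'(|A_3|^2+|A_1|^2)$ and $F_S=\sum'|A_L|^2$. Then
\begin{align}
D&=-\sum\nolimits'\Pi\,\big(|A_3|^2+|A_1|^2-|A_L|^2\big),\label{eq:D}\\
G&=\frac1{Wk}\sum\nolimits'\big(m\omega\,X-EQ\,Y\big),\label{eq:G}
\end{align}
with
\begin{align}
X={}&-|A_3|^2d_{33}+\big(|A_L|^2-|A_1|^2\big)d_{11}\nonumber\\
&+2\operatorname{Re}\big[A_3A_L^*d_{31}+\eta A_3A_1^*d_{3,-1}+\eta A_1A_L^*d_{1,-1}\big],\nonumber\\
Y={}&\eta|A_3|^2d_{3,-3}+\eta\big(|A_L|^2-|A_1|^2\big)d_{1,-1}\nonumber\\
&+2\operatorname{Re}\big[\eta A_3A_L^*d_{3,-1}-A_3A_1^*d_{31}-A_1A_L^*d_{11}\big].\label{eq:XY}
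\end{align}
The Wigner functions $d_{ab}=d^J_{a/2,b/2}(\theta)$ are taken at the real angle defined by $\sin\frac\theta2=Q/k$ and $\cos\frac\theta2=\omega/k$. No continuation to unphysical angles or virtualities is needed. The function $D$ is the parity-separated form of $\sigma_T-\sigma_L$.

For $Q^2>2mM_\pi+M_\pi^2$, the point $\omega=0$ lies inside the range of integration. There $\theta=\pi$ and $G=D$ for each multiplet, so the integrand has no pole. Moreover,
\begin{equation}\label{eq:bound}
|D-G|\le\Big(1+\frac{m|\omega|+EQ}{Wk}\Big)(F_1+F_S).
\end{equation}
Inclusive data therefore bound the high-energy tail for each nucleon. The integral converges absolutely at infinity if $F_1+F_S=O(\nu^a)$ with $a<3/2$.

The $t$-channel term receives contributions from states with $J^{PC}=0^{++},2^{++},\dots$. A pair $c$ of distinguishable mesons gives
\begin{equation}\label{eq:Stc}
\bar S^t_c=\frac{4m}{\pi}\int\md t\,\sum_{J\,\rm even}
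\frac{\sqrt{2J+1}\,\sigma_c\,(p_Np_c)^J g^{J*}_{+}\,\mathcal F_{J}}{t\,(t+4Q^2)(4m^2-t)} .
\end{equation}
Here $p_N$ and $p_c$ are the $t$-channel c.m.\ momenta, $\sigma_c=2p_c/\sqrt t$, and $g^J_+$ are the Frazer--Fulco amplitudes~\cite{FF} for $c\to N\bar N$. Let $e^2\mathcal W^{\mu\nu}$ be the amplitude for $\gamma^*\gamma^*\to c$ in its c.m.\ frame, with the photons along $z$. The partial waves $\mathcal F_J(t,Q^2)$ are defined by
\begin{equation}\label{eq:FJ}
\frac{\mathcal W^{xx}+\mathcal W^{yy}}2+\frac{4Q^2}{t}\mathcal W^{zz}
=-2\sum_J\sqrt{2J+1}\,\mathcal F_J\,P_J(\cos\theta_c).
\end{equation}
Only total photon helicity zero enters.

As $Q^2\to0$, one has $F_S\to0$, $\theta\to0$ and $-G/\omega\to F_1/\nu$. This cancels the second term in Eq.~\eqref{eq:Ss}. With $F_1=m\nu\sigma_T/(4\pi^2\aem)$ we obtain
\begin{equation}
\bar S^s(0)=\frac{m}{4\pi^2\aem}\int\frac{\md\nu}{\nu^2}\sqrt{1+\frac{2\nu}m}\,
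\big[\sigma_{\Pi=-}-\sigma_{\Pi=+}\big].
\end{equation}
This expression and the $J=0$ part of Eq.~\eqref{eq:Stc} are $m/(2\aem)$ times the $s$- and $t$-channel BEFT integrals for $\alpha_{E1}-\beta_{M1}$. The sum rule of Ref.~\cite{CDG1}, together with the low-energy theorem used there, is thus the $Q^2=0$ value of Eq.~\eqref{eq:SR} for $p-n$.

\section{Muskhelishvili--Omn\`es representation}

From now on we take the difference $p-n$ in the isospin limit. Only $s$-channel states of isospin $1/2$ then survive, so the $\Delta(1232)$ drops out at every $Q^2$. For the $\pi N$ channel, the amplitudes in Eqs.~\eqref{eq:D} and~\eqref{eq:G} are those of existing electroproduction analyses~\cite{MAID}.

In the $t$ channel, the $\pi\eta$ and isovector $K\bar K$ $S$ waves give
\begin{equation}\label{eq:Sa0}
\bar S^t_{J=0}=\frac{8m}{\pi}\int\frac{\md t}{t\,(4m^2-t)}\,
\mathbf g^\dagger(t)\,\bm\Sigma(t)\,\mathbf f(t,Q^2).
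\end{equation}
We have adopted the isospin conventions of Ref.~\cite{CDG1}, in which $\mathbf g=(g_+^0,\sqrt2h_+^{0,1})^T$ and $\bm\Sigma$ is the diagonal phase-space matrix. The photon vector is $\mathbf f=(\mathcal F_0^{\pi\eta},\mathcal F_0^{K\bar K})^T/(t+4Q^2)$.

The vector $\mathbf g$ does not depend on $Q^2$ and is already constructed in Refs.~\cite{CDG1,CDG2}. The vector $\mathbf f$ is, up to normalization, one of the two constraint-free $S$-wave combinations used for hadronic light-by-light scattering~\cite{CHPS,DDV}. With the kaon pole as left-hand cut, Deineka, Danilkin and Vanderhaeghen~\cite{DDV} represent it as
\begin{equation}\label{eq:MO}
\mathbf f(t)=\mathbf f^{\rm B}(t)-\frac{\bm\Omega(t)}{\pi}\int\md t'\,
\frac{\operatorname{Im}\bm\Omega^{-1}(t')\,\mathbf f^{\rm B}(t')}{t'-t-i0},
\end{equation}
where $\bm\Omega$ is the coupled-channel Omn\`es matrix. The known pole terms~\cite{CHPS}, combined as in Eq.~\eqref{eq:FJ} and with $r=4Q^2/t$, give
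\begin{align}
\mathbf f^{\rm B}&=-\frac{F_{K^+}^2(Q^2)-F_{K^0}^2(Q^2)}{\sqrt2\,(t+4Q^2)}\binom0{\varphi},\nonumber\\
\varphi&=\frac{3r}{2(1+r)}+\Big[\frac{8M_K^2}{t}-\frac{r(2-r)}{2(1+r)}\Big]L,\nonumber\\
L&=\frac1{4\sigma_K\sqrt{1+r}}\ln\frac{2+r+2\sigma_K\sqrt{1+r}}{2+r-2\sigma_K\sqrt{1+r}} .
\end{align}
At $Q^2=0$, Eq.~\eqref{eq:MO} is one of the two inputs of Ref.~\cite{CDG1}. In this approximation the scalar term extends to finite $Q^2$ with no new information beyond the kaon form factors.

At the $K\bar K$ threshold, $\varphi=2(1+r)/(2+r)$, so that
\begin{equation}\label{eq:scale}
\mathbf f^{\rm B}\propto\frac{F_{K^+}^2-F_{K^0}^2}{1+Q^2/(2M_K^2)} .
\end{equation}
This driving term varies on the scales $\sqrt2M_K$ and $M_\rho$, both above $0.69$~GeV.

The $D$ wave requires more care than for real photons. The minimal two-photon coupling of the $a_2(1320)$ gives $\mathcal F_2\propto Q^2$. It can be dropped at the origin, as in Ref.~\cite{CDG1}, but not at larger virtuality. Equation~\eqref{eq:St} includes all partial waves.

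\section{Implications for the proton--neutron mass difference}

The Cottingham formula reads $\delta m_{\rm QED}=m_{\rm el}+m_{F_{1,2}}+m_{\bar S}$~\cite{GLR}. The first two terms follow from form factors and structure functions, with values $0.75(2)$~MeV and $-0.004(1)$~MeV~\cite{CDG1,GLR}. Equation~\eqref{eq:SR} turns the third into
\begin{align}\label{eq:mass}
m_{\bar S}=\frac{3\aem}{8\pi m}\int_0^\infty\!\md Q^2\,Q^2\bigg[&\frac{F_{P,n}^2-F_{P,p}^2}{4m^2}+\bar S^s+\bar S^t\nonumber\\
&-\frac{C}{(\bar\mu^2+Q^2)^2}\bigg].
\end{align}
The constant $C\simeq6\times10^{-4}~\mathrm{GeV}^2$ is fixed by the operator product expansion (OPE), and $\bar\mu=e^{-1/2}\mu$ with $\mu$ the renormalization scale~\cite{GLR}. Apart from this counterterm, every contribution to $\delta m_{\rm QED}$ is now an integral over absorptive parts.

This supplies information that the endpoints of $\bar S$ do not contain. The tripole of Ref.~\cite{CDG1} has the main term $\bar S(0)(1+Q^2/M_0^2)^{-3}$, which contributes $-0.001$~MeV for $M_0=0.26$~GeV. Replace it by
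\begin{equation}
\bar S(0)\left[\frac{2/3}{(1+Q^2/M_1^2)^{3}}+\frac{1/3}{(1+Q^2/M_2^2)^{3}}\right],
\end{equation}
with $M_1=0.215$~GeV and $M_2=1$~GeV. The term remains negative and monotonic. The value and slope at the origin and the $C/Q^4$ tail are unchanged. Its contribution, however, becomes
\begin{equation}
\frac{\aem\bar S(0)}{16\pi m}\,(2M_1^4+M_2^4)=-0.09~\mathrm{MeV},
\end{equation}
three times the quoted lower error on $m_{\bar S}$.

The sum rule shows that several scales are indeed present. The numbers of Ref.~\cite{CDG1} split Eq.~\eqref{eq:CDG} into $+0.13$, $-1.00$ and $+0.32~\mathrm{GeV}^{-2}$ for the three terms of Eq.~\eqref{eq:SR}. The negative term is dominated by pion production, while the positive ones are tied to the form-factor scale and to Eq.~\eqref{eq:scale}. The sign of $\bar S(0)$ alone therefore does not determine the sign of $m_{\bar S}$.

The terms in Eq.~\eqref{eq:mass} must be added before integrating. At large $Q^2$, the inclusive part of Eq.~\eqref{eq:Ss} contains the twist-two term $-2m^2Q^{-4}\int\md x\,F_2$, which is absent from $\bar S$~\cite{GLR}. Its cancellation is a check on any input. In practice, the sum rule should be matched to the OPE at a finite virtuality.

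Two further consequences follow. First, let $\bar S_{\rm RD}$ be the function obtained from Reggeon dominance, given by Eq.~(23) of Ref.~\cite{GLR}. The $J=0$ fixed-pole term in $T_1+T_2/2$ equals $\bar S-\bar S_{\rm RD}$. With Eq.~\eqref{eq:SR} it is determined by absorptive parts, and the hypothesis can be tested at each $Q^2$.

Second, the derivation yields, for each nucleon,
\begin{align}\label{eq:Siegert}
(T_1+T_2)_{\nu=iQ}={}&\frac{G_E^2}{Q^2(1+\tau)}-\frac{F_P^2}{4m^2}\nonumber\\
&+\int_{\nu_{\rm th}}^\infty\frac{\md\nu\,(D-G)}{\omega\,(\nu^2+Q^2)}+\bar S^t ,
\end{align}
with $\tau=Q^2/(4m^2)$ and $G_{E,M}$ the Sachs form factors. This is the amplitude computed on the lattice in Ref.~\cite{Fu}, so the two methods can be compared point by point. For the proton, the second line times $-4\pi\aem Q^2/m$ is the subtraction function that dominates the polarizability effect in muonic hydrogen~\cite{HP}.

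\section{Conclusions}

We have derived a sum rule for the nucleon Compton subtraction function that holds at every spacelike virtuality and does not rely on Reggeon dominance. Earlier sum rules had one of these properties but not both. Equation~\eqref{eq:SR} contains the isovector polarizability sum rule of Ref.~\cite{CDG1} as its real-photon limit, and it replaces the interpolation in the Cottingham formula by integrals over absorptive parts.

The result is conditional on assumptions (A) and (B), which, as for real photons, are not theorems of QCD. We have not evaluated Eq.~\eqref{eq:mass} with empirical input and claim no new numerical value of $\delta m_{\rm QED}$. The $\pi N$ multipoles and the scalar $t$-channel amplitudes needed for such an evaluation exist. We expect its precision to be limited by neutron electroproduction data, by channels beyond $\pi N$, and by the $a_2(1320)$.

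\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{E\arabic{equation}}

\section{End Matter}

We derive Eqs.~\eqref{eq:SR}--\eqref{eq:FJ} and \eqref{eq:Siegert}, and then test them on exactly solvable cases.

\emph{Kinematics.}---On the hyperbola, the c.m.\ momenta are $P=(E,\mathbf 0)$, $K=(\omega,\mathbf 0)$ and $\Delta=(0,2k\hat z)$. They satisfy $E^2=m^2+k^2$, $\omega^2=k^2-Q^2$ and $s,u=(E\pm\omega)^2$.

We first show that $H$ and $B$ have no kinematic singularities. Expand $\Gamma^{\mu\nu}=\sum_iC_i^{\mu\nu}\mathcal A_i$, with covariants $C_i$ polynomial in the momenta and invariant amplitudes $\mathcal A_i$ free of such singularities~\cite{Tarrach}. Photon crossing acts as $K\to-K$, $\mu\leftrightarrow\nu$. Moving a factor $P\cdot K$ from each odd amplitude into its covariant, we can take all $C_i$ even and all $\mathcal A_i$ to be functions of $(P\cdot K)^2$ and $t$.

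The trace of $C_i$ in Eq.~\eqref{eq:proj} is a polynomial tensor in $g$, $P$, $K$ and $\Delta$. Its $P^\mu P^\nu$ coefficient is a polynomial, even in $P\cdot K$, which proves the claim for $B$. On the hyperbola, its diagonal components are polynomials in $k^2$ and $E\omega$. Crossing makes them even in $E\omega$, and hence polynomials in $k^2$ alone. They vanish at $E=0$, where $p'=-p$ and $(\slashed p+m)(\slashed p'+m)=0$. They are therefore divisible by $P^2=E^2$. Thus $H$ is a combination of the $\mathcal A_i$ with coefficients polynomial in $t$.

Current conservation for the two photons gives
\begin{equation}\label{eq:cc}
\omega^2T^{00}=-k^2T^{zz}.
\end{equation}
At $k=0$ the kinematics is forward, with $q=(iQ,\mathbf 0)$. There $T^{00}=0$ and $T^{xx}=T^{zz}=-Q^2(T_1+T_2)$. At $\omega=0$, Eq.~\eqref{eq:cc} gives $T^{zz}=0$. Since $K=0$ at that point, only $g^{\mu\nu}$ and $P^\mu P^\nu$ contribute to $T^{00}+T^{xx}$, and $g^{\mu\nu}$ cancels. Therefore
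\begin{equation}\label{eq:ends}
H(0)=-2Q^2(T_1+T_2)_{\nu=iQ},\qquad H(-4Q^2)=B(s_0).
\end{equation}

\emph{Dispersion relations.}---Apply Cauchy's theorem to $H$ in the $t$ plane, with one subtraction at a point $t_*$. On the left-hand cut, use $s'$ as the variable. From $t'-t=-(s'-s)(s'-u)/s'$ we have $\md t'/(t'-t)=\kappa\,\md s'$, where
\begin{equation}
\kappa(s',t)=\frac1{s'-s}+\frac1{s'-u}-\frac1{s'}=\frac{s'^2-s_0^2}{s'(s'-s)(s'-u)} .
\end{equation}
Assumptions (A) and (B) then give
\begin{align}\label{eq:HDR}
H(t)-H(t_*)={}&\int\frac{\md s'}\pi\Abs_sH\,\big[\kappa(s',t)-\kappa(s',t_*)\big]\nonumber\\
&+\int\frac{\md t'}\pi\frac{(t-t_*)\Abs_tH}{(t'-t)(t'-t_*)} .
\end{align}
The $s'$ integrals here include the nucleon pole.

When $s_0$ is above threshold, two points $s'$ and $s_0^2/s'$ on the $s$-channel cut map to the same $t'$, so the $s$- and $u$-channel cuts overlap. Because $su$ is fixed, $s$ and $u$ approach the real axis from opposite sides. The discontinuity is then that of the retarded amplitude. It equals the current commutator, which is the difference of the two absorptive parts. The relative sign is supplied by $\md t'/\md s'$, which changes sign at $s'=s_0$. Equation~\eqref{eq:HDR} thus holds in this case too.

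On the line, $s+u=2s_0$ and
\begin{equation}\label{eq:BDR}
B(s)=\int\frac{\md s'}\pi\Abs_sB\,\Big[\frac1{s'-s}+\frac1{s'-u}\Big].
\end{equation}
Set $t=0$ in Eq.~\eqref{eq:HDR}. Let $t_*$, and the argument of Eq.~\eqref{eq:BDR}, tend to the point of contact with $s\to s_0+i0$. On both paths $u\to s_0-i0$, so the invariant amplitudes have the same boundary values and the integrals become principal values. Using $s'-s_0=2W\omega$ and $s'+s_0=2WE$, we find
\begin{equation}
\kappa(s',0)=\frac{E\omega}{s'k^2},\qquad \kappa(s',-4Q^2)=\frac{E}{s'\omega}.
\end{equation}
Their difference is $-Q^2E/(s'k^2\omega)$. With Eq.~\eqref{eq:ends},
\begin{equation}\label{eq:master}
(T_1+T_2)_{\nu=iQ}=\int\frac{\md s}{2\pi\omega}\Big[\frac{E\Abs_sH}{sk^2}-\frac{\Abs_sB}{Q^2W}\Big]+\bar S^t .
\end{equation}

\emph{$s$-channel absorptive parts.}---In the physical region, the absorptive part of $\bar u\Gamma^{\mu\nu}u$ is $\pi\sum'\sum_M\langle p'|j^\mu|n,M\rangle\langle n,M|j^\nu|p\rangle$. The projection~\eqref{eq:proj} multiplies this by $m\,\bar u(p)u(p')/(4P^2)$ and sums over both spins. Reflection in the $xz$ plane gives
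\begin{equation}\label{eq:refl}
\langle n,-M|j_{-\lambda}|{-\sigma}\rangle=\eta\,\langle n,M|j_\lambda|\sigma\rangle ,
\end{equation}
where $\lambda=0$ stands for $j^0$.

In backward scattering, the final nucleon is the parity image of an initial one. For spins quantized along $z$, $\bar u(p)u(p')=2E\delta_{\sigma\sigma'}$. Each multiplet therefore contributes its forward absorptive part times $\Pi m/E$ for $j^0$, and times $-\Pi m/E$ for $j^x$. By Eq.~\eqref{eq:cc}, $T^{00}+T^{zz}=(Q^2/k^2)T^{00}$ for the matrix elements of the conserved current, whose $z$ components reverse sign between the two vertices. Hence
\begin{equation}\label{eq:AbsH}
\Abs_sH=\pi\,(m/E)\,D .
\end{equation}

On the line, $K^2=K\cdot\Delta=0$, so that
\begin{equation}
B=P^2\,\frac{K_\mu K_\nu T^{\mu\nu}}{(P\cdot K)^2},\qquad P\cdot K=\omega W .
\end{equation}
This is the light-like current component familiar from current-algebra sum rules~\cite{Fubini}. Let $R$ be the rotation by $\theta$ about $y$, and take the final states as $R|\sigma'\rangle$. With $\mathsf c=\omega/k$ and $\mathsf s=Q/k$, one has $K=\omega(1,\mathsf s,0,\mathsf c)$.

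Current conservation, $j^z=\mathsf c\,j^0$, turns $K\cdot j$ into $\omega\mathsf s(\mathsf sj^0-j^x)$ at the first vertex. After undoing the rotation, the second vertex has $\omega\mathsf s(\mathsf sj^0+j^x)$. By Eq.~\eqref{eq:refl}, the matrix elements of the two brackets for $M=\frac32,\frac12,-\frac12,-\frac32$ are
\begin{align}
v^+&=(A_3,\,A_L,\,-\eta A_1,\,0),\nonumber\\
w^+&=(-A_3,\,A_L,\,\eta A_1,\,0),\nonumber\\
w^-&=(0,\,-A_1,\,\eta A_L,\,\eta A_3).
\end{align}
Here $v$ refers to the first vertex, $w$ to the second, and the superscript to the nucleon spin. The spinor overlap $\bar u(p,+)u(p',\sigma')$ equals $2m\mathsf c$ for $\sigma'=+$ and $-2E\mathsf s$ for $\sigma'=-$. By reflection symmetry, the initial spin $\sigma=-$ doubles the result. Therefore
\begin{equation}\label{eq:AbsB}
\Abs_sB=\frac{\pi m\mathsf s^2}{W^2}\sum\nolimits'(m\mathsf cX-E\mathsf sY)=\frac{\pi mQ^2}{Wk^2}\,G,
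\end{equation}
where
\begin{equation}
X=\sum_{MM'}v^+_Md^J_{MM'}w^{+*}_{M'},\qquad Y=\sum_{MM'}v^+_Md^J_{MM'}w^{-*}_{M'} .
\end{equation}
The symmetries $d_{M'M}=(-1)^{M-M'}d_{MM'}=d_{-M,-M'}$ bring these to the form~\eqref{eq:XY}.

Since $d^J$ is unitary, $|X|$ and $|Y|$ are at most $|A_3|^2+|A_1|^2+|A_L|^2$, which proves Eq.~\eqref{eq:bound}. At $\omega=0$ we have $E=W$, $k=Q$ and $d^J_{MM'}(\pi)=(-1)^{J+M}\delta_{M,-M'}$. This gives $G=-\sum'Y=D$, so the principal value is an ordinary integral.

Inserting Eqs.~\eqref{eq:AbsH} and~\eqref{eq:AbsB} into Eq.~\eqref{eq:master}, with $\md s=2m\,\md\nu$ and $sk^2=m^2(\nu^2+Q^2)$, yields
\begin{equation}\label{eq:master2}
(T_1+T_2)_{\nu=iQ}=\int\frac{\md\nu\,(D-G)}{\omega\,(\nu^2+Q^2)}+\bar S^t .
\end{equation}

\emph{Nucleon pole.}---For $J=\frac12$ one has $d_{11}=\mathsf c$ and $d_{1,-1}=-\mathsf s$. Using $k^2=E^2-m^2$, we obtain
\begin{equation}\label{eq:half}
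\frac{D-G}\omega=\sum\nolimits'\frac{(\eta W+m)\big(|A_L|^2-|A_1|^2\big)-2Q\operatorname{Re}A_1A_L^*}{W(E+\eta m)} .
\end{equation}
For the nucleon, $\eta=1$, $W=m$, $E=m(1+2\tau)$ and $\sum'\to\delta(\nu-2m\tau)/(4m)$. The amplitudes are $A_L=2mG_E$ and $A_1=-2m\sqrt\tau\,G_M$. Its contribution to Eq.~\eqref{eq:master2} is
\begin{equation}
\frac{G_E^2-\tau G_M^2+2\tau G_EG_M}{Q^2(1+\tau)^2}=\frac{G_E^2}{Q^2(1+\tau)}-\frac{F_P^2}{4m^2},
\end{equation}
where $F_P=(G_M-G_E)/(1+\tau)$. This proves Eq.~\eqref{eq:Siegert}. The first term on the right is the value at $\nu=iQ$ of the pole part of $T_1+T_2$, given in Eq.~(8) of Ref.~\cite{GLR}.

\emph{Change of subtraction point.}---The forward trace is
\begin{equation}
T^\mu{}_\mu=3Q^2\big(T_1+\tfrac12T_2\big)-2\big(\nu^2+\tfrac14Q^2\big)T_2,
\end{equation}
and its imaginary part is $\pi(F_S-2F_1)$. Remove the pole parts of $T_1$ and $T_2$. The remaining trace equals $3Q^2\bar S$ at $\nu=iQ/2$ and $3Q^2(T_1+T_2)^{\rm inel}$ at $\nu=iQ$. A once-subtracted dispersion relation between these two points gives
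\begin{equation}
\bar S=(T_1+T_2)^{\rm inel}_{\nu=iQ}+\int_{\nu_{\rm th}}^\infty\frac{2\nu\,\md\nu\,(F_S-2F_1)}{(4\nu^2+Q^2)(\nu^2+Q^2)} .
\end{equation}
Together with Eq.~\eqref{eq:Siegert}, this establishes Eqs.~\eqref{eq:SR}--\eqref{eq:St}.

\emph{$t$-channel absorptive part.}---Current conservation gives $\Delta_\mu\Delta_\nu T^{\mu\nu}=-4K_\mu K_\nu T^{\mu\nu}$. With $K^2=-Q^2-t/4$, it follows that
\begin{equation}
T^{00}+T^{zz}=-\frac{4Q^2}{t}\,\frac{K_\mu K_\nu T^{\mu\nu}}{K^2}.
\end{equation}
In the $t$-channel c.m.\ frame, $K$ points along the photon axis and the hyperbola is $\cos^2\theta_t=1$. There $H=\frac12(T^{xx}+T^{yy})+(4Q^2/t)T^{zz}$, which is the combination in Eq.~\eqref{eq:FJ}. For $t$ on the cut and $|\cos\theta_t|\le1$, the variables $s$ and $u$ are either complex or below $m^2$. The partial-wave series therefore converges under (A).

The projection~\eqref{eq:proj} of the meson--nucleon amplitude is
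\begin{equation}
\frac{32\pi m}{4m^2-t}\sum_J(2J+1)(p_Np_c)^Jg_+^J\,P_J ,
\end{equation}
which fixes the normalization of $g_+^J$. The Compton amplitude is $2e^2\,\bar u\Gamma^{\mu\nu}u$. Two-body unitarity multiplies the partial waves with the factor $\sigma_c/(16\pi)$. Since $P_J(1)=1$, we find
\begin{equation}
\Abs_tH=-\frac{2m\sigma_c}{4m^2-t}\sum_{J\,\rm even}\sqrt{2J+1}\,(p_Np_c)^Jg_+^{J*}\mathcal F_J ,
\end{equation}
which gives Eq.~\eqref{eq:Stc}. Isovector exchange enters $p-n$ twice, which gives Eq.~\eqref{eq:Sa0}.

\emph{Checks.}---(i) For a pointlike Dirac particle, Eq.~\eqref{eq:Siegert} gives $T^{xx}=-1/(1+\tau)$ at $\mathbf q=0$, in agreement with the tree graphs.

(ii) Take scalar exchange with an arbitrary form factor $f(Q^2)$,
\begin{equation}
T^{\mu\nu}=\frac{f(Q^2)}{M_S^2-t}\,\big(q^\mu q'^\nu-q\cdot q'\,g^{\mu\nu}\big).
\end{equation}
Then $B=0$ and $H=-\frac12f\,(t+4Q^2)/(M_S^2-t)$. Equation~\eqref{eq:St} returns $\bar S=f/M_S^2$, the exact value. This amplitude is a pure fixed pole, for which the Reggeon-dominance sum rule gives zero.

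(iii) Take a narrow $\frac12^+$ state of mass $W$ with transition current $f\,i\sigma^{\mu\nu}q_\nu$. Set $\Sigma=W+m$ and $\mathcal N^2=(W-m)^2+Q^2$. Then $A_1=-f\mathcal N\Sigma$, $A_L=-f\mathcal NQ$ and $\nu^2+Q^2=\mathcal N^2(\Sigma^2+Q^2)/(4m^2)$. Equations~\eqref{eq:master2} and~\eqref{eq:half} give
\begin{equation}
(T_1+T_2)_{\nu=iQ}=-\frac{2mf^2\Sigma}{\Sigma^2+Q^2}.
\end{equation}
The direct and crossed Feynman graphs at $\mathbf q=0$ give $T^{xx}=-mf^2\nu^2[(\Sigma+\nu)^{-1}+(\Sigma-\nu)^{-1}]$, which agrees at $\nu=iQ$. The agreement holds for either sign of $W^2-s_0$, so it also tests the region where the cuts overlap.

(iv) For a magnetic dipole transition to a $\frac32^+$ state of a static target, $A_3=\sqrt3A_1$ and $A_L=0$. Equation~\eqref{eq:G} then gives $G=-F_1$ at every angle. This is required, because both magnetic fields are normal to the scattering plane.

(v) Assumption (A) can be verified for scalar one-loop box integrals at any $Q^2$ by a standard argument. The Feynman denominator is $\sum_{ij}y_{ij}x_ix_j$, with $2y_{ij}=m_i^2+m_j^2-p_{ij}^2$. For adjacent lines $y_{ij}>0$, because the photons are spacelike and each nucleon vertex contains a baryon line of mass at least $m$.

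Choose the projective parameters $(x_1,x_3)=\lambda(\xi,1-\xi)$ and $(x_2,x_4)=(\zeta,1-\zeta)$. The denominator becomes $a\lambda^2+2c\lambda+b$ with $c>0$. The coefficients $a$ and $b$ each depend on one Mandelstam variable, and they avoid $(-\infty,0]$ when that variable is off its unitarity cut. The integral over $\lambda$ equals
\begin{equation}
\frac1{ab}\int_0^\infty\frac{\lambda\,\md\lambda}{(\lambda^2+2w\lambda+1)^2},\qquad w=\frac{c}{\sqrt a\sqrt b}.
\end{equation}
It is analytic because $|\arg w|<\pi$. The box is thus analytic in the product of the two cut planes, and spacelike virtualities produce no complex singularity on either path.

\end{document}
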